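\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{\bf\large When Is the Optimal Refund Mechanism Deterministic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A buyer can privately learn his valuation for a product, at a cost, both before and after buying it. \citet{lyu} shows that if he learns equally fast at the two stages, the seller gains nothing by randomizing whether a refunded product must be sent back. We determine the exact range of this result. It holds for all priors and learning costs if and only if either the two learning rates are equal, or the low valuation is zero and learning after purchase is at most twice as fast as learning before it. We then drop the restriction to refund mechanisms and solve the seller's problem over all dynamic mechanisms, for all parameter values. The optimum draws, at the time of purchase, between a final sale and a deterministic return policy. In this larger class, randomizing at the return stage is never optimal, while randomizing at purchase can be strictly profitable even with equal learning rates.
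\end{abstract}

\section{Introduction}

Retailers in the United States expected about one sixth of their 2024 sales to be returned.\footnote{National Retail Federation and Happy Returns, \emph{2024 Consumer Returns in the Retail Industry}.} Customers often buy a product in order to find out whether it suits them, and the terms on which they may do so vary widely. Some sales are final, some returns are free, and others carry a fee. Some sellers occasionally pay a refund without asking for the product back.

\citet{lyu} studies these choices in a model where the buyer searches for good news about a product at a flow cost. The seller posts a price and a return policy. The policy may be \emph{stochastic}, meaning that a buyer who claims a refund keeps the product with some probability. The main result of that paper, its Theorem 1, is that the best such mechanism is deterministic.

That theorem has two important restrictions. First, the buyer's learning rate after purchase, $\lambda_P$, equals his rate before purchase, $\lambda_B$. Yet a main reason to take a product home is that it is easier to evaluate there. For $\lambda_P>\lambda_B$, \citet[Section 6]{lyu} states the seller's program and solves only the limit $\lambda_P\to\infty$. Second, the seller chooses from a particular family of contracts. This paper removes both restrictions.

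Our first result (Theorem \ref{t:range}) keeps the family of contracts and covers every $\lambda_P\ge\lambda_B$. Suppose the buyer's low valuation is zero, as in the main model of \citet{lyu}. Then a deterministic mechanism is best for all priors and learning costs if and only if
\[
\lambda_P\le 2\lambda_B .
\]
If the low valuation is positive, however small, the condition becomes $\lambda_P=\lambda_B$.

Our second result (Theorem \ref{t:all}) lets the seller use any dynamic mechanism. She may offer trials, vary the refund over time, impose random deadlines, and exchange messages with the buyer while he learns. We find the optimum explicitly for all parameters and show that its outcome is unique. Once the buyer has accepted, a lottery decides whether the sale is final or comes with a right of return. A buyer who exercises this right always hands the product back. In this sense, deterministic return policies are optimal without any condition on the learning rates or the low valuation.

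The lottery at purchase, however, is needed. If deterministic returns do at least as well as final sales at some prior, then the lottery beats every refund mechanism on an interval of priors (Corollary \ref{c:gain}). This is true even when $\lambda_P=\lambda_B$. The reason is that the seller must compensate the buyer for his option to investigate before buying. The value of that option is convex in the price, and under a lottery it depends only on the expected price. Pooling a cheap final sale with an expensive returnable one therefore saves rent.

\textbf{Related literature.} The model and the class of refund mechanisms come from \citet{lyu}; an earlier version is \citet{lyu22}. Within that class we claim nothing new for $\lambda_P=\lambda_B$ or for $\lambda_P\to\infty$. In particular, a footnote in \citet{lyu} already states that the equal-rate result extends to a positive low valuation. That paper also argues that return windows and longer menus of return options do not help. It does not consider lotteries that are resolved before the buyer learns, so Theorem \ref{t:all} does not contradict it.

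The closest antecedent of our lottery is \citet{terstiege}. Building on the literature begun by \citet{ck}, he studies an agent who can acquire information before or after signing a contract. He shows that the principal can benefit from soliciting information at random after signing, since this discourages acquisition beforehand. That idea is his. Our contribution is to solve the problem when learning is gradual and can be paused at any moment, and to prove that a single initial draw between two simple contracts is optimal among all dynamic mechanisms. The proof uses deviations that postpone effort, which are familiar from work on contracts for experimentation \citep{bh,hkl}.

Refunds also serve to screen buyers who start with private information \citep{cl}. Randomized allocations can arise in that setting under ex-post participation constraints \citep{bcw}. \citet{mp} study refunds when perfect information can be bought before purchase, \citet{hk} combine refunds with random discounts to obtain a profit guarantee, and \citet{mensch} designs menus for a buyer who acquires information flexibly in a single step.

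Section \ref{s:model} sets up the model and derives a revenue bound valid for all mechanisms. Section \ref{s:range} treats refund mechanisms, and Section \ref{s:all} solves the unrestricted problem. Section \ref{s:disc} discusses the results. Omitted proofs are in Appendix A, and elementary formulas are in Appendix B.

\section{Model}\label{s:model}

A seller (she) has one unit of a product and no production or return costs. A buyer (he) values it at $v_h$ or $v_l$, where $v_h>v_l\ge0$. Both parties assign probability $\mu\in(0,1)$ to $v_h$. They are risk neutral and do not discount, and the buyer's outside option is zero. We write
\[
v=v_h-v_l,\qquad \bar v=v_l+\mu v,\qquad \omega=v_l/v,\qquad \ell=\mu/(1-\mu).
\]

Learning follows the good-news model of \citet{krc}. At each instant the buyer may learn at flow cost $k>0$. While he does so, conclusive news arrives at a Poisson rate if his valuation is high, and never if it is low. Learning ends when news arrives. The rate is $\lambda_B>0$ before purchase and $\lambda_P\in[\lambda_B,\infty)$ afterward. The seller observes neither effort nor news. Let
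\[
c_B=k/\lambda_B,\qquad c_P=k/\lambda_P,\qquad \rho=\lambda_P/\lambda_B=c_B/c_P .
\]

A \emph{refund mechanism} consists of a price $t_b$ and a return policy $(x_r,t_r)\in[0,1]\times[0,t_b]$. A buyer who requests a return receives the refund $t_b-t_r$ and keeps the product with probability $x_r$. The mechanism is \emph{deterministic} if $x_r\in\{0,1\}$, and its return policy is \emph{stochastic} otherwise. The policy $(1,t_b)$ is a \emph{final sale}.

A general \emph{mechanism} is any protocol to which the seller commits. The buyer may learn at rate $\lambda_B$ for as long as he wishes, and may then enter once or stay out. As in \citet{lyu}, the seller does not know when he first saw the offer, so the protocol does not depend on the date of entry. After entry it may exchange messages, randomize publicly or privately, and set the learning rate anywhere in $[\lambda_B,\lambda_P]$ by controlling access to the product. It ends with a probability that the buyer gets the product and a net payment. Payments are bounded, with a bound that may depend on the mechanism. We consider protocols and strategies that generate a measurable path of play. Among best responses, the buyer chooses one that the seller prefers.

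\subsection{The buyer's option value}

Define the buyer's \emph{exposure} as the integral of the learning rate over the time he has spent learning. Without news, his belief falls to $\beta\in(0,\mu]$ at exposure
\[
\Lambda(\beta)=\log\frac{\mu(1-\beta)}{(1-\mu)\beta}.
\]
Suppose he learns until news arrives or his belief reaches $\beta$. The probability of news, the probability of no news, and his expected exposure are
\[
p(\beta)=\frac{\mu-\beta}{1-\beta},\qquad \gamma(\beta)=\frac{1-\mu}{1-\beta},\qquad C(\beta)=p(\beta)+(1-\mu)\Lambda(\beta).
\]
If news earns him a prize $h$ and exposure costs $c$ per unit, the value of learning is
\[
V_c(h)=\max_{\beta\in(0,\mu]}\ \{p(\beta)h-cC(\beta)\}.
\]
Two further functions appear throughout:
\[
f(\beta)=\frac1\beta+\frac1{1-\mu}+\Lambda(\beta),\qquad
\Gamma(\beta)=\frac{C(\beta)}{\gamma(\beta)}=\frac{\mu-\beta}{1-\mu}+(1-\beta)\Lambda(\beta).
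\]
The function $f$ decreases strictly from $+\infty$ to $f(\mu)=1/(\mu(1-\mu))$. For $y\ge0$, define the \emph{rent function}
\begin{equation}\label{e:R}
R(y)=\max_{q\in(0,\mu]}\ \{(\mu-q)y-c_B\Gamma(q)\}.
\end{equation}

\begin{lem}\label{l:option}
\begin{enumerate}
\item For $\beta\in(0,\mu]$, the prize $c/\beta$ makes $\beta$ the optimal stopping belief, and $V_c(c/\beta)=c/\beta-(1-\mu)cf(\beta)$.
\item The maximizer $q(y)$ in \eqref{e:R} is unique. It equals $\mu$ if $y\le c_Bf(\mu)$, and it solves $c_Bf(q)=y$ otherwise. The function $R$ is convex and continuously differentiable, with $R(0)=0$ and $R'(y)=\mu-q(y)\in[0,\mu)$.
\item A number $U$ satisfies $U\ge V_{c_B}(U+(1-\mu)y)$ if and only if $U\ge R(y)$. Equality holds for $U=R(y)$.
\end{enumerate}
\end{lem}

Part 3 explains the name. Suppose the buyer's payoff is $U$, and a buyer who already knew his valuation to be high would get $U+(1-\mu)y$. Since the buyer can investigate first and enter only after good news, $U$ must be at least $R(y)$.

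\subsection{Implementable outcomes}

Take a mechanism and a best response. Fix the random draws of both parties and follow the history on which no news arrives. Let $\beta$ be the buyer's final belief on that history and $X$ the probability that he ends up with the product. The joint distribution of $(\beta,X)$ is the \emph{outcome}. Define
\begin{align*}
W(\beta,X)&=X\bar v+(1-X)p(\beta)v_h-c_PC(\beta),\\
Y(\beta,X)&=Xv+c_Pf(\beta)\,\ind\{\beta<\mu\}.
\end{align*}
The quantity $W$ is the total surplus when all learning takes place at the fast rate and good news always leads to trade. It is strictly below $\bar v$ unless $(\beta,X)=(\mu,1)$.

\begin{lem}\label{l:bound}
In every mechanism, the buyer's payoff is at least $R(\E Y)$ and the seller's revenue is at most $\E W-R(\E Y)$.
\end{lem}

The proof shows that, however the mechanism is designed, a buyer who knows his valuation to be high earns at least $(1-\mu)\E Y$ more than an uninformed one. The next lemma shows that simple mechanisms attain the bound.

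\begin{lem}\label{l:impl}
Let $\pi\in[0,1]$. If $\pi>0$, let $\beta<\mu$ and $x\in[0,1]$ satisfy $xv+c_Pf(\beta)\le v$. Put
\[
y=(1-\pi)v+\pi\bigl(xv+c_Pf(\beta)\bigr),\qquad \bar t=v_h-R(y)-(1-\mu)y .
\]
Consider a mechanism with expected price $\bar t$ that makes a public draw upon entry. With probability $1-\pi$ the sale is final. With probability $\pi$ the buyer may claim the refund $F=(1-x)v_h-c_P/\beta$, in which case he keeps the product with probability $x$.

It is a best response to enter at once and, if a refund is available, to learn until news arrives or the belief reaches $\beta$, claiming the refund in the latter event. The revenue is
\[
(1-\pi)\bar v+\pi W(\beta,x)-R(y).
\]
The two prices can be chosen so that each branch is a refund mechanism.
\end{lem}

Taking $\pi=0$ gives what \citet{lyu} calls \emph{learning deterrence}. Its revenue is
\begin{equation}\label{e:D}
\Pi_D=\bar v-R(v)=\min_{q\in(0,\mu]}\ \{v_l+qv+c_B\Gamma(q)\}.
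\end{equation}
If $\mu(1-\mu)v\le c_B$, then $\Pi_D=\bar v$. A final sale then extracts the first-best surplus, and no other outcome is optimal. The remaining case is
\begin{equation}\label{e:N}\tag{N}
\mu(1-\mu)v>c_B .
\end{equation}

\section{The optimal return policies}\label{s:range}

In this section the seller is confined to refund mechanisms. For $(\beta,x)\in(0,\mu]\times[0,1]$, let
\[
\Pi(\beta,x)=W(\beta,x)-R\bigl(xv+c_Pf(\beta)\bigr),\qquad \Pi_R=\max_\beta\Pi(\beta,0).
\]
Maxima exist because $\Pi$ is continuous and tends to $-\infty$ as $\beta\to0$.

\begin{prop}\label{p:reduce}
Assume \eqref{e:N}. The highest revenue from a refund mechanism is $\max\{\Pi_D,\max\Pi\}$, and the highest revenue from a deterministic one is $\max\{\Pi_D,\Pi_R\}$. Moreover, $\Pi(\beta,x)\ge\Pi_D$ implies $\beta<\mu$ and $xv+c_Pf(\beta)<v$.
\end{prop}

Writing $q=q(xv+c_Pf(\beta))$, the partial derivatives of $\Pi$ are
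\begin{align}
\frac{\partial\Pi}{\partial x}&=v\bigl[\gamma(\beta)(\omega+\beta)-(\mu-q)\bigr]=\gamma(\beta)v_h-(1-q)v,\label{e:dx}\\
\frac{\partial\Pi}{\partial\beta}&=\frac{\gamma(\beta)}{1-\beta}\left[\frac{c_P}{\beta}+\frac{(\mu-q)c_P}{\gamma(\beta)\beta^2}-(1-x)v_h\right].\label{e:db}
\end{align}
Equation \eqref{e:dx} displays the trade-off. Letting a refunded buyer keep the product creates surplus, but it also raises his rent.

\begin{thm}\label{t:range}
Fix $v_h>v_l\ge0$ and $\lambda_P\ge\lambda_B$.
\begin{enumerate}
\item Suppose that $\lambda_P=\lambda_B$, or that $v_l=0$ and $\lambda_P\le2\lambda_B$. Then, for every $k$ and $\mu$, a deterministic mechanism is best among refund mechanisms. Any refund mechanism in which a stochastic return policy is used with positive probability earns strictly less.
\item In every other case, there is a nonempty open set of pairs $(k,\mu)$ for which a stochastic return policy earns strictly more than every deterministic refund mechanism.
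\end{enumerate}
\end{thm}

\begin{proof}[Proof of part 1]
We may assume \eqref{e:N}. Suppose that a stochastic policy is used in a best refund mechanism. The proof of Proposition \ref{p:reduce} shows that $\Pi$ then has a maximizer $(\beta,x)$ with $0<x<1$ and $\Pi(\beta,x)\ge\Pi_D$. Hence $\beta<\mu$ and $y:=xv+c_Pf(\beta)<v$, and both partial derivatives vanish. With $q=q(y)$, this gives
\begin{equation}\label{e:foc}
\mu-q=\gamma(\beta)(\omega+\beta),\qquad
1+\omega=\frac{(1-q)(1-\beta)}{1-\mu},\qquad
(1-x)v=\frac{c_P(\omega+2\beta)}{(1+\omega)\beta^2}.
\end{equation}
In particular $q<\mu$, so $y=c_Bf(q)$. Since $x>0$,
\begin{equation}\label{e:pos}
f(\beta)<\rho f(q).
\end{equation}

We now compare this mechanism with learning deterrence. The first equation in \eqref{e:foc} implies $\bar v-W(\beta,x)=(1-x)v(\mu-q)+c_PC(\beta)$. Also $R(v)-R(y)<\mu(v-y)$, because $R'<\mu$. Therefore
\[
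0\le\Pi(\beta,x)-\Pi_D<q(1-x)v-c_P\bigl(\mu f(\beta)+C(\beta)\bigr).
\]
Substituting the last equation in \eqref{e:foc}, we obtain
\begin{equation}\label{e:key}
q\,\frac{\omega+2\beta}{1+\omega}>\mu\beta+\beta^2\bigl(\ell+p(\beta)+\Lambda(\beta)\bigr).
\end{equation}
We show that \eqref{e:pos} and \eqref{e:key} are incompatible.

\emph{Case $\rho=1$.} Here \eqref{e:pos} says that $q<\beta$. Let $o=\beta/(1-\beta)$, so that $o=\beta+\beta o$ and $o<\ell$. By the second equation in \eqref{e:foc},
\[
\frac{\omega+2\beta}{1+\omega}=1-\frac{(1-\mu)(1-o)}{1-q}=\mu+\frac{1-\mu}{1-q}\,(\beta-q+\beta o).
\]
Since $q<\beta<\mu$, the left side of \eqref{e:key} is at most
\[
q\mu+q(\beta-q)+q\beta o\le\mu\beta+\beta^2\ell,
\]
a contradiction.

\emph{Case $\omega=0$ and $\rho\le2$.} Let $a=e^{\Lambda(\beta)}>1$ and $A=e^{\Lambda(q)}$. The first equation in \eqref{e:foc} becomes $q=p(\beta)$. Thus
\[
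\frac1\beta=1+\frac a\ell,\qquad q=\mu\Bigl(1-\frac1a\Bigr),\qquad A=1+\frac{1+\ell}{a-1}.
\]
Dividing \eqref{e:key} by $(1-\mu)\beta^2$ and substituting gives
\[
a>2+\frac{\ell}{a}+(1+\ell)(\ell+\log a).
\]
In particular $a-\log a>2$, so $a>e$. Using $\log a>1$ in the same inequality yields $a>\ell^2+2\ell+3$. Hence $A<3/2$ and $\log A<1/2$. It follows that
\begin{align*}
\ell f(\beta)&=\ell^2+2\ell+a+\ell\log a>2\ell^2+5\ell+3\\
&>2(\ell^2+2\ell+A+\ell\log A)=2\ell f(q).
\end{align*}
This contradicts \eqref{e:pos}.
\end{proof}

Part 2 is proved in Appendix A. The following informal argument indicates where the number two comes from. When $v_l=0$, \eqref{e:foc} says that the buyer's prize for good news, $c_P/\beta$, is half of the value $(1-x)v$ at stake. Take a prior close to one and a small $x$, so that the prize is about $v/2$. Condition \eqref{e:pos} then reads approximately $v/2+c_P/(1-\mu)<c_B/(1-\mu)$. Learning deterrence earns about $c_B/(1-\mu)$, while allowing returns earns almost $v$. So the seller allows returns only if $c_B/(1-\mu)<v$. Some $v$ satisfies both inequalities exactly when $c_B>2c_P$.

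\section{The optimal mechanism}\label{s:all}

We now allow all mechanisms, and we assume \eqref{e:N}. By \eqref{e:R}, rent can be charged against surplus at the rate $\mu-q$ per unit of $Y$. Net of this charge, a final sale and the best deterministic return policy are worth
\[
N(q)=v_l+qv
\quad\text{and}\quad
M(q)=\max_{\beta\in(0,\mu]}\ \{W(\beta,0)-(\mu-q)c_Pf(\beta)\},
\]
respectively. The maximizer $\beta(q)$ is unique and has a closed form, given in Appendix B. The function $M$ is convex, with continuous derivative $M'(q)=c_Pf(\beta(q))$. Define three beliefs:
\begin{align*}
q_D&=\text{the solution of } c_Bf(q)=v,\\
q_R&=\sup\{q\in(0,\mu]:c_Bf(q)\ge M'(q)\},\\
q_0&=\sup\{q\in(0,\mu]:M(q)\ge N(q)\},
\end{align*}
where $\sup\varnothing=0$. Note that $0<q_D<\mu$ and $q_R>0$.

\begin{lem}\label{l:cross}
If $M(q)\ge N(q)$, then $q<\mu$, $\beta(q)<\mu$ and $M'(q)<v$. Consequently, $M\ge N$ exactly on $(0,q_0]$, and $M(q_0)=N(q_0)$ if $q_0>0$. If $q_R\le q_0$, then $c_Bf(q_R)=M'(q_R)$ and $q_D<q_R$.
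\end{lem}

The last statement ensures that exactly one of the cases below applies.

\begin{thm}\label{t:all}
Assume \eqref{e:N}, and define $(q^*,\pi^*)$ as follows.
\begin{enumerate}
\item If $q_0\le q_D$, then $q^*=q_D$ and $\pi^*=0$.
\item If $q_D<q_0<q_R$, then $q^*=q_0$ and
\[
\pi^*=\frac{v-c_Bf(q_0)}{v-c_Pf(\beta(q_0))}\in(0,1).
\]
\item If $q_R\le q_0$, then $q^*=q_R$ and $\pi^*=1$.
\end{enumerate}
Let $\beta^*=\beta(q^*)$. The following mechanism is optimal among all mechanisms. The expected price is $v_h-c_B/q^*$. A public draw at purchase makes the sale final with probability $1-\pi^*$. Otherwise, the buyer may hand the product back for the refund $v_h-c_P/\beta^*$. The revenue is
\[
\Pi^*=c_B\Gamma(q^*)+\max\{N(q^*),M(q^*)\}.
\]
Every optimal mechanism has the same outcome: $(\beta,X)=(\beta^*,0)$ with probability $\pi^*$, and $(\beta,X)=(\mu,1)$ otherwise.
\end{thm}

\begin{proof}
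We first bound revenue. Let $\phi(\beta,X)=W(\beta,X)-(\mu-q^*)Y(\beta,X)$, which is affine in $X$. For $\beta=\mu$ we have $\phi=XN(q^*)$, and $N(q^*)>0$. For $\beta<\mu$ we have $\phi(\beta,1)<N(q^*)$ and $\phi(\beta,0)\le M(q^*)$, with equality only at $\beta^*$. Hence $\phi\le\max\{N(q^*),M(q^*)\}$. Equality is possible only at $(\mu,1)$ and, if $M(q^*)\ge N(q^*)$, at $(\beta^*,0)$. By Lemma \ref{l:bound} and \eqref{e:R}, the revenue of any mechanism is at most
\begin{equation}\label{e:dual}
\E W-R(\E Y)\ \le\ c_B\Gamma(q^*)+\E\phi\ \le\ \Pi^*.
\end{equation}

Next we attain the bound. In case 2, $M'(q_0)<c_Bf(q_0)<v$ because $q_D<q_0<q_R$, so $\pi^*\in(0,1)$. By Lemma \ref{l:cross}, the following hold in all three cases:
\begin{itemize}
\item $y:=(1-\pi^*)v+\pi^*c_Pf(\beta^*)$ equals $c_Bf(q^*)$, and $q^*<\mu$;
\item if $\pi^*<1$, then $N(q^*)\ge M(q^*)$;
\item if $\pi^*>0$, then $M(q^*)\ge N(q^*)$, $\beta^*<\mu$ and $c_Pf(\beta^*)<v$.
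\end{itemize}
Thus Lemma \ref{l:impl} applies with $x=0$, and $R(y)=(\mu-q^*)y-c_B\Gamma(q^*)$. The resulting revenue is
\[
c_B\Gamma(q^*)+(1-\pi^*)N(q^*)+\pi^*M(q^*)=\Pi^*.
\]
The expected price is $v_h-c_B[(1-q^*)f(q^*)-\Gamma(q^*)]=v_h-c_B/q^*$.

Finally, an optimal mechanism satisfies both inequalities in \eqref{e:dual} with equality. The second confines its outcome to the points identified above. The first requires $q(\E Y)=q^*$, that is, $\E Y=c_Bf(q^*)$. When $(\beta^*,0)$ is one of the points, $Y(\beta^*,0)<v=Y(\mu,1)$, so this equation determines its probability.
\end{proof}

Case 1 is learning deterrence. Case 3 is an ordinary return policy, possibly with a fee. With equal learning rates it has $\beta^*=q^*$, so returns are free, as in \citet{lyu}. Case 2 has no counterpart among refund mechanisms, and it arises whenever a seller confined to deterministic mechanisms is indifferent between the other two forms.

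\begin{cor}\label{c:gain}
\begin{enumerate}
\item A refund mechanism in which a stochastic return policy is used with positive probability is never optimal among all mechanisms.
\item Fix all parameters except the prior. If $\Pi_R\ge\Pi_D$ at some prior, then there is a prior at which $\Pi_R=\Pi_D$. In a neighborhood of every prior with $\Pi_R=\Pi_D$, all refund mechanisms earn strictly less than $\Pi^*$.
\end{enumerate}
\end{cor}

\begin{example*}
Let $v_l=0$, $v_h=17$, $c_B=c_P=1$ and $\mu=1/2$. These parameters satisfy the assumptions of Theorem 1 in \citet{lyu}. The best refund mechanism offers free returns at price $12$ and earns $4.5$. Learning deterrence earns about $4.447$.

Now toss a fair coin at purchase between free returns at price $12$ and a final sale at price $4.6$. Here $V_1(h)=h/2-1-\frac12\log(h-1)$ for $h\ge2$. By accepting at once, the buyer gets $\frac12V_1(5)+\frac12(8.5-4.6)\approx2.353$. The expected price is $8.3$, so investigating first gives him only $V_1(8.7)\approx2.329$. He accepts, and the seller earns $4.55$.
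\end{example*}

\section{Discussion}\label{s:disc}

\subsection{An interpretation through deposits}

The optimal mechanism can be run without refunds. Let $F$ be the refund and $\bar t$ the expected price in Theorem \ref{t:all}. The buyer pays a nonrefundable deposit $\bar t-\pi^*F$, which is nonnegative by the proof of Lemma \ref{l:impl}. With probability $1-\pi^*$ he then owns the product. Otherwise he gets it on trial, with an option to buy at price $F$. A stochastic return policy also sometimes leaves the product with a buyer who has had no good news, but it does so after he has paid to learn. An early draw saves that expense.

\subsection{Remarks on the results}

\textbf{Size of the gain.} The advantage over deterministic mechanisms can exceed $12\%$. Take $v=1$, $c_B=\mu/5$ and $v_l=w\mu$, where $w=1-(1+\log5)/5$. Let $c_P\to0$ and then $\mu\to0$. For $y\ge1/5$, Lemma \ref{l:option} gives $R(y)/\mu\to y-(1+\log(5y))/5$. Both $\Pi_D/\mu$ and $\Pi_R/\mu$ tend to one. By Lemma \ref{l:impl}, the revenue of the best lottery with $\pi=1/2$ and $x=0$, divided by $\mu$, tends to $(1+w)/2+(1+\log2.5)/5>1.12$. We do not determine the largest possible gain.

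\textbf{Scope.} The lottery requires that the buyer cannot re-enter to obtain a new draw. A seller who cannot use it, and chooses among refund mechanisms, faces the problem of Theorem \ref{t:range}. Both theorems concern conclusive good news, and we make no claim about other learning processes.

\section*{Appendix A}

\begin{proof}[\bf Proof of Lemma \ref{l:option}]
We use the formulas in Appendix B. The derivative of $p(\beta)h-cC(\beta)$ is $p'(\beta)(h-c/\beta)$, and $p'<0$. Together with $\gamma/\beta+C=(1-\mu)f$, this gives part 1. The objective in \eqref{e:R} has derivative $c_Bf(q)-y$, which is strictly decreasing in $q$. Part 2 follows from this and the envelope theorem. Part 3 follows from the identity
\[
U-\bigl[p(q)(U+(1-\mu)y)-c_BC(q)\bigr]=\gamma(q)\bigl[U-(\mu-q)y+c_B\Gamma(q)\bigr].\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:bound}]
Let $U$ be the buyer's payoff. Let $h$ be the supremum of the payoffs available to a buyer who knows that his valuation is high. Both are finite and nonnegative. The buyer can learn before entry, follow a nearly optimal strategy of the informed buyer after news, and stay out otherwise. Hence $U\ge V_{c_B}(h)$. We will show that
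\begin{equation}\label{e:gap}
h\ge U+(1-\mu)\E Y .
\end{equation}

\emph{Step 1: the buyer's payoff.} In the high state, news arrives when exposure reaches a unit exponential threshold that is independent of all other draws. Fix those other draws. On the no-news history, let $Z=\Lambda(\beta)$ be total exposure and $T$ the payment. For almost every $z<Z$, exposure equals $z$ at a unique moment. Let $c(z)\in[c_P,c_B]$ be the cost per unit of exposure at that moment. Let $g(z)$ be the high-valuation buyer's payoff, before learning costs, if news arrives then. Taking expectations over the draws, define
\begin{align*}
h_0&=\E[Xv_h-T], & B(z)&=\E\bigl[(g(z)-Xv_h+T)\ind\{z<Z\}\bigr],\\
\kappa(z)&=\E\bigl[c(z)\ind\{z<Z\}\bigr], & J(s)&=\int_s^\infty e^{-(z-s)}\bigl(B(z)-\kappa(z)\bigr)\,dz .
\end{align*}
The functions $B$ and $\kappa$ are bounded, and $\kappa(z)\ge c_P\Pr(Z>z)$. Thus $J$ is bounded and Lipschitz, with $J'=J-B+\kappa$ almost everywhere. The buyer's net payoff is $h_0+J(0)$ in the high state and $h_0-v\E X-\int_0^\infty\kappa$ in the low state. Therefore
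\begin{equation}\label{e:U}
U=h_0+\mu J(0)-(1-\mu)\Bigl(v\E X+\int_0^\infty\kappa\Bigr).
\end{equation}
Since $U\ge0$, the integral is finite, and $Z<\infty$ almost surely.

\emph{Step 2: pausing.} Consider the following deviation. Until news arrives, the buyer takes all observable actions as on the no-news history. He exerts no effort while the exposure prescribed by his original strategy lies in $[s,s+\varepsilon)$, and otherwise learns as prescribed. If news arrives, he continues as the original strategy would after news at that moment. This is feasible because effort is hidden.

At a prescribed exposure $z\ge s+\varepsilon$, the probability of no news so far in the high state is now $e^{-(z-\varepsilon)}$. The deviation therefore changes his payoff by
\[
\mu e^{-s}\bigl[J(s+\varepsilon)-J(s)\bigr]+(1-\mu)\int_s^{s+\varepsilon}\kappa\ \le\ 0 .
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives, for almost every $s$,
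\begin{equation}\label{e:pause}
-J'(s)=B(s)-\kappa(s)-J(s)\ge e^s\kappa(s)/\ell .
\end{equation}
A permanent pause from $s$ changes his payoff by $-\mu e^{-s}J(s)+(1-\mu)\int_s^\infty\kappa$, so $J\ge0$. Integrating \eqref{e:pause} now yields
\begin{equation}\label{e:J}
J(0)\ge\frac1\ell\int_0^\infty e^s\kappa(s)\,ds\ge\frac{c_P}{\ell}\,\E[e^Z-1].
\end{equation}

\emph{Step 3: imitation.} A buyer who knows that his valuation is high can take the observable actions of the no-news history without effort, and behave as if news had arrived when the prescribed exposure reaches $s$. This earns $h_0+B(s)$. By \eqref{e:pause} and $1+1/\ell=1/\mu$,
\[
h-h_0\ge B(s)\ge J(s)+\kappa(s)/\mu
\]
for almost every $s$. Letting $s\downarrow0$ gives $h\ge h_0+J(0)+c_P\Pr(Z>0)/\mu$. Subtract \eqref{e:U}, and use \eqref{e:J} and $\int_0^\infty\kappa\ge c_P\E Z$. We get
\[
\frac{h-U}{1-\mu}\ge v\E X+c_P\,\E\left[\frac{e^Z-1}{\ell}+Z+\frac{\ind\{Z>0\}}{\mu(1-\mu)}\right].
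\]
Since $(e^Z-1)/\ell=1/\beta-1/\mu$, the term in brackets equals $f(\beta)\ind\{\beta<\mu\}$. This proves \eqref{e:gap}.

\emph{Step 4: conclusion.} The function $V_{c_B}$ is nondecreasing, so $U\ge V_{c_B}(U+(1-\mu)\E Y)$. By Lemma \ref{l:option}, $U\ge R(\E Y)$. Given the draws, news arrives with probability $p(\beta)$ and then yields a consumption value of at most $v_h$. The no-news event contributes $X(\bar v-p(\beta)v_h)$. Expected learning costs are at least $c_PC(\beta)$. Total surplus is thus at most $\E W$, and revenue is total surplus minus $U$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:impl}]
In a final sale at price $t$, the buyer does not learn and gets $v_h-t-(1-\mu)v$.

Consider the branch with a refund, at price $t$. A high-valuation buyer gains $(1-x)v_h-F=c_P/\beta>0$ by keeping the product instead of claiming the refund. An immediate claim is worth $v_h-t-c_P/\beta-(1-\mu)xv$ at the prior. Among plans that claim the refund when there is no news, learning adds at most $V_{c_P}(c_P/\beta)$ to this amount. By Lemma \ref{l:option}, the best such plan stops at $\beta$ and yields
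\[
v_h-t-(1-\mu)\bigl(xv+c_Pf(\beta)\bigr).
\]
Plans that never claim the refund yield at most $v_h-t-(1-\mu)v$, which is no larger by assumption.

Let $h=v_h-\bar t$. Entering at once gives $h-(1-\mu)y=R(y)$. A plan that learns first and enters only after news gives at most $V_{c_B}(h)$, which equals $R(y)$ by Lemma \ref{l:option}. A plan that learns first and enters regardless is no better than entering at once and acquiring the same exposure afterward. So the stated strategy is a best response. Subtracting $R(y)$ from total surplus gives the revenue.

For the last claim, note that $F\ge(1-x)v-c_Pf(\beta)\ge0$. (Set $F=0$ if $\pi=0$.) Let $d=\bar t-\pi F$. The buyer could enter, use the stopping belief that attains $V_{c_B}(h)$, and claim any available refund if no news arrives. His expected payment in that event would be $d$. If $d<0$, this would give him strictly more than $V_{c_B}(h)=R(y)$, which is impossible. So $d\ge0$. Charge $d$ for the final sale, and set $t_b=d+F$ and $t_r=d$ in the other branch.
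\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:reduce}]
Let $y=xv+c_Pf(\beta)$. Under \eqref{e:N}, $R$ is strictly increasing on $[v,\infty)$. If $y\ge v$, then $W\le\bar v$ and $R(y)\ge R(v)$. At least one of these is strict, since $W=\bar v$ requires $x=1$ and hence $y>v$. So $\Pi(\beta,x)<\Pi_D$. Next, $x\bar v-R(xv)$ is strictly increasing in $x$, because $R'<\mu$. Hence
\begin{equation}\label{e:nolearn}
\Pi(\mu,x)\le x\bar v-R(xv)<\Pi_D\qquad\text{for }x<1 .
\end{equation}
This proves the last claim of the proposition.

In a refund mechanism, a mixed best response is a mixture of pure ones. A pure best response produces a single pair $(\beta,X)$ with $X\in\{0,x_r,1\}$. If $\beta<\mu$, Lemma \ref{l:bound} bounds its revenue by $\Pi(\beta,X)$. If $\beta=\mu$, Lemma \ref{l:bound} and \eqref{e:nolearn} bound it by $\Pi_D$, strictly unless $X=1$. Conversely, Lemma \ref{l:impl} with $\pi\in\{0,1\}$ attains $\Pi_D$, and it attains every $\Pi(\beta,x)\ge\Pi_D$ with $x_r=x$. For deterministic mechanisms, $X\in\{0,1\}$, and $\Pi(\beta,1)<\Pi_D$ by the first paragraph.
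\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:range}, part 2]
Here $\rho>1$. Given $0<q<\mu<1$, let $\beta<q$ solve $f(\beta)=\rho f(q)$, and choose $k$ so that
\begin{equation}\label{e:k}
\frac{v_h}{c_P}=\frac1\beta+\frac{\mu-q}{\gamma(\beta)\beta^2}.
\end{equation}
Then $q(c_Pf(\beta))=q$, and \eqref{e:db} vanishes at $(\beta,0)$. Since $v_h>c_P$, the function $W(\cdot,0)$ is concave in exposure, while $f$ is convex in exposure (Appendix B). As $R$ is convex and nondecreasing, $\Pi(\cdot,0)$ is concave in exposure. Hence
\begin{equation}\label{e:lower}
\Pi_R=\Pi(\beta,0)\ge p(\beta)v_h-c_PC(\beta)-(\mu-q)c_Pf(\beta).
\end{equation}

It suffices to choose $(q,\mu)$ so that \eqref{e:dx} is positive at $(\beta,0)$ and $\Pi_R>\Pi_D$. The second property implies $\Pi_D<\bar v$, and hence \eqref{e:N}. Together they give $\Pi(\beta,x)>\max\{\Pi_D,\Pi_R\}$ for small $x>0$, and Proposition \ref{p:reduce} applies. The strict inequality persists for nearby $(k,\mu)$ by continuity.

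\emph{Case $v_l=0$ and $\rho>2$.} Choose $\theta$ with $(\rho-1)^{-2}<\theta<(\rho-1)^{-1}$. Put $\mu=1-\delta$ and $q=\mu-\theta\delta^2$, and let $\delta\to0$. Then $\delta f(q)\to1$, so
\[
\delta f(\beta)=\delta/\beta+1+\delta\Lambda(\beta)\to\rho .
\]
Thus $\delta/\beta$ is bounded, $\Lambda(\beta)=O(\log(1/\delta))$, and $\delta/\beta\to\rho-1$. Since $\gamma(\beta)/\delta\to1$,
\[
\frac{\gamma(\beta)\beta-(\mu-q)}{\delta^2}\to\frac1{\rho-1}-\theta>0 .
\]
So \eqref{e:dx} is eventually positive. By \eqref{e:k},
\[
\delta v/c_P\to\nu:=\rho-1+\theta(\rho-1)^2>\rho .
\]
In particular $c_P=O(\delta)$, and the right side of \eqref{e:lower} tends to $v$. Evaluating \eqref{e:D} at the belief $\delta$ gives $\Pi_D\le\delta v+c_B\Gamma(\delta)\to\rho v/\nu<v$. Hence $\Pi_R>\Pi_D$ for small $\delta$.

\emph{Case $v_l>0$ and $\rho>1$.} Choose $\theta$ with $2/\rho<\theta<1+1/\rho$. Define $\mu$ by $\mu v_h=v_l+\theta qv$, and let $q\to0$. Then $\mu\to v_l/v_h\in(0,1)$ and $(1-\mu)v_h=(1-\theta q)v$. Both $qf(q)$ and $\beta f(\beta)$ tend to one, so $\beta/q\to1/\rho$. The derivative \eqref{e:dx} equals
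\[
v\left[\frac{1-\theta q}{1-\beta}-(1-q)\right]=\Bigl(1+\frac1\rho-\theta\Bigr)qv+o(q),
\]
which is eventually positive. By \eqref{e:k}, $\mu c_P/(v\beta^2)\to1$. The three terms in \eqref{e:lower} are therefore
\[
p(\beta)v_h=v_l+\theta qv-\beta v+o(q),\qquad c_PC(\beta)=o(q),\qquad (\mu-q)c_Pf(\beta)=\beta v+o(q).
\]
Thus $\Pi_R\ge v_l+(\theta-2/\rho)qv+o(q)$. Evaluating \eqref{e:D} at the belief $q^2$ gives $\Pi_D\le v_l+O(q^2\log(1/q))$. Hence $\Pi_R>\Pi_D$ for small $q$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:cross}]
Since $N(q)=\bar v-(\mu-q)v$, the inequality $M(q)\ge N(q)$ is equivalent to
\[
(\mu-q)\bigl(v-M'(q)\bigr)\ge\bar v-W(\beta(q),0).
\]
The right side is positive, so $q<\mu$ and $M'(q)<v$. Also $\beta(q)<\mu$, because $\beta(q)=\mu$ would give $M(q)\le0<N(q)$. Thus $M-N$ has a negative derivative wherever it is nonnegative, and it is negative at $\mu$. This proves the second sentence of the lemma. If $q_R\le q_0$, then $q_R<\mu$, so $c_Bf(q_R)=M'(q_R)$ by continuity. This number is below $v=c_Bf(q_D)$, so $q_R>q_D$.
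\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:gain}]
Every optimal outcome has $X\in\{0,1\}$ almost surely, whether or not \eqref{e:N} holds. This proves part 1.

If \eqref{e:N} fails, as it does for priors near zero, then $\Pi_D=\bar v>\Pi_R$. Both revenues are continuous in the prior, so a tie exists under the hypothesis of part 2, and \eqref{e:N} holds at every tie. At a tie, the two deterministic mechanisms have equal revenue and different outcomes. By uniqueness, neither is optimal, so case 2 of Theorem \ref{t:all} applies.

Hold $(\pi^*,\beta^*)$ fixed and vary the prior slightly. The conditions $\beta^*<\mu$ and $c_Pf(\beta^*)<v$ continue to hold, and the revenue in Lemma \ref{l:impl} varies continuously. It therefore remains above $\max\{\Pi_D,\Pi_R\}$. Part 1 rules out the remaining refund mechanisms.
\end{proof}

\section*{Appendix B}

After exposure $Z$ without news, Bayes' rule gives the odds $\beta/(1-\beta)=\ell e^{-Z}$. A buyer who plans to stop at $Z$ has expected exposure $1-e^{-Z}$ in the high state and $Z$ in the low state. In terms of $Z=\Lambda(\beta)$,
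\[
p=\mu(1-e^{-Z}),\qquad C=\mu(1-e^{-Z})+(1-\mu)Z,\qquad f=2+\ell+\frac{e^Z}{\ell}+Z .
\]
Differentiation with respect to $\beta$ gives
\[
p'=-\frac{\gamma}{1-\beta},\qquad C'=\frac{p'}{\beta},\qquad f'=-\frac1{\beta^2(1-\beta)},\qquad \Gamma'=-f,
\]
and direct substitution gives
\[
\frac\gamma\beta+C=(1-\mu)f,\qquad (1-\beta)f-\Gamma=\frac1\beta .
\]

The function $f$ is convex in $Z$. If $v_h>c_P$, which follows from \eqref{e:N}, then
\[
W(\beta,0)=\mu(1-e^{-Z})(v_h-c_P)-(1-\mu)c_PZ
\]
is strictly concave in $Z$. So is the objective that defines $M(q)$. Its first-order condition is quadratic in the odds, and the maximizer satisfies
\[
\frac{\beta(q)}{1-\beta(q)}=\min\left\{\ell,\ \frac{(1-q)c_P+\sqrt{(1-q)^2c_P^2+4(1-\mu)(\mu-q)c_P(v_h-c_P)}}{2(1-\mu)(v_h-c_P)}\right\}.
\]
Finally, $M$ is a maximum of affine functions of $q$, so it is convex. Its maximizer is unique and continuous in $q$, so the envelope theorem gives $M'(q)=c_Pf(\beta(q))$.

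\end{document}
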